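\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\xx{{\mathbf x}}
\def\fin{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}

\title[The Kaluza-Klein tower near a De Sitter brane]{A short proof of the
Kaluza-Klein expansion near a De Sitter Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Klein-Gordon equation in an Anti-de Sitter bulk bounded by a
De Sitter brane. Bachelot proved that its finite energy solutions are
Kaluza-Klein towers, and deduced that the brane is linearly stable. We give a
short, self-contained proof of both theorems. The transverse operator is
diagonalized before the evolution problem is solved. One energy identity for a
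scalar differential equation then gives the existence of the solution, the
convergence of the tower, the regularity of its modes and their decay. It also
shows that a gravitational fluctuation approaches its massless part at the rate
$e^{-\tau}$.
\end{abstract}

\maketitle

\section{Introduction}

We study the Klein-Gordon equation $\square_{\mathcal M}u+M^2u=0$, $M\geq0$, in
the region
\[
\mathcal M:=\{(t,\xx,z)\in\RR\times\RR^3\times]0,\infty[;\ \alpha t<z<-t\},
\qquad ds^2=z^{-2}(dt^2-d\xx^2-dz^2),
\]
of the Anti-de Sitter space $AdS^5$, where $-1<\alpha<0$. The time-like boundary
$z=\alpha t$ is a De Sitter brane. It carries a Robin condition with parameter
$c\in\RR$, or the Dirichlet condition, which we label $c=\infty$. As in
\cite{B} we put $t=-e^{-\tau}\coth\rho$ and $z=e^{-\tau}/\sinh\rho$. Then
$\mathcal M=\RR_\tau\times\RR^3_\xx\times]0,\rho_0[_\rho$ with
$\cosh\rho_0=-1/\alpha$, and the problem reads
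\begin{equation}
(\square+L)u=0,\label{eq}
\end{equation}
\begin{equation}
\partial_\rho u+cu=0\quad(u=0\text{ if }c=\infty)\quad\text{at }\rho=\rho_0,
\label{bc}
\end{equation}
where
\[
\square:=\partial_\tau^2+3\partial_\tau-e^{-2\tau}\Delta_\xx,\qquad
L:=-\frac{1}{\sinh^2\rho}\,\partial_\rho\left(\sinh^4\rho\,\partial_\rho\right)
+M^2\sinh^2\rho .
\]
Here $\square$ is the wave operator of the Steady State Universe, {\it i.e.} of
the metric $d\tau^2-e^{2\tau}d\xx^2$.

The main theorem of Bachelot \cite[Theorem 4.4]{B} (see also \cite{Bnote})
expands every finite energy solution in a {\it Kaluza-Klein tower}
\[
u(\tau,\xx,\rho)=\sum_j\varphi_{\lambda_j}(\tau,\xx)w(\rho;\lambda_j)
+\int_{3/2}^\infty\varphi_{m^2}(\tau,\xx)w(\rho;m^2)\,dm,
\]
where $Lw(\cdot\,;\lambda)=\lambda w(\cdot\,;\lambda)$ and
$(\square+\lambda)\varphi_\lambda=0$. His second main result
\cite[Theorem 5.2]{B} is that for $M=c=0$ the massless term dominates as
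$\tau\to+\infty$. The proofs in \cite{B} construct the propagator by Kato's
theorem and obtain uniqueness by duality. They estimate Bessel multipliers in
several frequency zones, invoke general spectral theorems of Weidmann and
Pearson, and identify the modes by a second uniqueness argument.

None of these steps is needed here. In Section 2 we read the spectral measure of
$L$ off its Green function. After a Fourier transform in $\xx$, the whole
problem becomes the scalar equation
\begin{equation}
a''+3a'+\left(e^{-2\tau}|\xi|^2+\lambda\right)a=0 .\label{ode}
\end{equation}
In Section 3 we estimate its solutions {\it uniformly in $(\xi,\lambda)$} by one
identity. Because of this uniformity, the supremum in time can be placed inside
the integral over $(\xi,\lambda)$. In Section 4 the existence of the solution
and the tower theorem, for all $M$, $\alpha$ and $c$, then follow together by
dominated convergence. In Section 5 we get the stability theorem with the rate
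$e^{-\tau}$, where \cite[Theorem 5.2]{B} gives convergence in the energy space
without a rate. Beyond elementary analysis, we use only the spectral theory of
a general self-adjoint operator and the hypergeometric formula for the Legendre
function. We do not revisit the other topics of \cite{B}: strong solutions,
fine asymptotics at fixed mass, and the behaviour beyond the Cauchy horizon.

Let us finally indicate where the ingredients come from. The functional
framework, the Liouville transform and the use of Legendre functions are as in
\cite{B}. The separation of variables and the mass gap $3/2$ were known earlier
in physics: see Garriga and Sasaki \cite{GS}, Langlois, Maartens and Wands
\cite{LMW}, and Frolov and Kofman \cite{FK}. Section 2 follows the classical
resolvent method for eigenfunction expansions \cite{Ti}, \cite[Chapter 4]{Y},
which is short here because the Jost solution is explicit. Energy methods on De
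Sitter space are standard, see {\it e.g.} Nat\'ario and Sasane \cite{NS}, and
Ringstr\"om \cite{R} uses them systematically mode by mode. Integrated forms of
our identity (\ref{id}) with $s=0$ and $s=3/2$ occur in \cite{B}. The monotone
quotient in Lemma \ref{modes} is Sonin's device \cite[\S7.31]{Sz}.

\section{Spectral Representation of the Transverse Operator}

We introduce the spaces
\[
H:=L^2(]0,\rho_0[,\sinh^2\rho\,d\rho),\qquad
H_1:=\{g\in H;\ \sinh\rho\,g'\in H\},
\]
with their natural norms, and the quadratic form on $H_1$
\[
q(g):=\int_0^{\rho_0}\left(|g'|^2+M^2|g|^2\right)\sinh^4\rho\,d\rho
+c\sinh^4\rho_0\,|g(\rho_0)|^2 .
\]
When $c=\infty$ we add the condition $g(\rho_0)=0$ to the definition of $H_1$
and drop all boundary terms. We write $L_c$ for $L$ on the domain $D_c$ of the
$g\in H$ that satisfy $Lg\in H$ and (\ref{bc}).

Define $y\in]y_0,\infty[$ by $\sinh y\,\sinh\rho=1$, so that
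$\coth y=\cosh\rho$ and $\partial_y=-\sinh\rho\,\partial_\rho$. The Liouville
transform $g\mapsto v$, $v(y):=(\sinh\rho)^{3/2}g(\rho)$, is unitary from $H$
onto $L^2(y_0,\infty)$. It turns $\sinh\rho\,\partial_\rho$ into
$-(\partial_y+\frac32\coth y)$, and $L$ into $h+\frac94$, where
\[
h:=-\partial_y^2+V,\qquad V(y):=\frac{M^2+15/4}{\sinh^2y}.
\]
The condition (\ref{bc}) becomes $v'(y_0)=b\,v(y_0)$ with
$b:=c\sinh\rho_0-\frac32\cosh\rho_0$, or $v(y_0)=0$ if $c=\infty$. An
integration by parts gives
\begin{equation}
q(g)=\int_{y_0}^\infty|v'|^2+\left(\tfrac94+V\right)|v|^2\,dy+b\,|v(y_0)|^2 .
\label{form}
\end{equation}
Since $V$ and $\coth y$ are bounded, $H_1$ corresponds to the Sobolev space
$H^1$ (to $H^1_0$ if $c=\infty$), and $D_c$ to the functions of $H^2$ that
satisfy the boundary condition. Since $|v(y_0)|^2\leq2\|v\|\,\|v'\|$, we have
$q(g)+A\|g\|_H^2\simeq\|g\|_{H_1}^2$ for $A$ large. Thus $q$ is closed and
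bounded from below, and $L_c$ is the associated self-adjoint operator.

We need two solutions of $hv=k^2v$. The first, $\psi(y,k)$, has Cauchy data
$(1,b)$ at $y_0$, or $(0,1)$ if $c=\infty$. It satisfies the boundary
condition, and it is real when $k^2$ is real. In the variable $\coth y$ the
equation is Legendre's equation of degree $\nu:=\sqrt{M^2+4}-\frac12$ and order
$ik$. So a second solution is (\cite[14.3.6]{DLMF})
\[
f(y,k):=\Gamma(1-ik)P_\nu^{ik}(\coth y)
=e^{iky}\,{}_2F_1\Big(\nu+1,-\nu;1-ik;\frac1{1-e^{2y}}\Big).
\]
The function ${}_2F_1(\nu+1,-\nu;p;Z)$ is holomorphic for $\Re p>0$,
$Z\notin[1,\infty[$, and equals $1$ at $Z=0$ (\cite[\S15.2]{DLMF}). Hence $f$ is
holomorphic in $k$ for $\Im k>-1$, is real for imaginary $k$, and
\begin{equation}
e^{-iky}(f,f')\longrightarrow(1,ik),\qquad y\to\infty .\label{jost}
\end{equation}
The Wronskian $W(k):=f\psi'-f'\psi$ is holomorphic for $\Im k>-1$. It vanishes
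exactly when $f$ satisfies the boundary condition.

\begin{Lemma}\label{eig}
The eigenvalues of $L_c$ are the numbers $\lambda_j=\frac94+k_j^2$, where the
$k_j$ are the zeros of $W$ in $\Im k>0$. They are simple, finite in number and
smaller than $\frac94$. For $k>0$ we have $W(k)\neq0$ and
\begin{equation}
k\,\psi(y,k)=\Im\left(\overline{W(k)}f(y,k)\right).\label{psi}
\end{equation}
\end{Lemma}

{\it Proof.} Let $v\in H^2$ solve $hv=k^2v$, with $\Im k\geq0$. At infinity $v$
and $v'$ tend to $0$, while $f$ and $f'$ are bounded. So the Wronskian of $v$
and $f$ vanishes, and $v$ is a multiple of $f$. By (\ref{jost}), $f\in H^2$ if
and only if $\Im k>0$. This identifies the eigenvalues and shows that they are
simple. As $L_c$ is self-adjoint and bounded from below, the $k_j$ lie in a
compact segment $i[0,K]$. Since $W$ is holomorphic in $\Im k>-1$ and not
identically zero, there are finitely many of them.

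For $k>0$, (\ref{jost}) gives $\bar ff'-\bar f'f=2ik$. Hence the two sides of
(\ref{psi}) have the same Wronskians with the independent solutions $f$ and
$\bar f$, and so they are equal. As $\psi\not\equiv0$, this forces $W(k)\neq0$.
\fin

We now define the transverse profiles. For $m>\frac32$ we write
$k=\sqrt{m^2-9/4}$, and we put
\begin{equation}
w(\rho;\lambda_j):=\frac{(\sinh\rho)^{-3/2}f(y,k_j)}{\|f(\cdot,k_j)\|_{L^2(y_0,\infty)}},
\qquad
w(\rho;m^2):=\sqrt{\frac{2mk}{\pi}}\;\frac{(\sinh\rho)^{-3/2}\psi(y,k)}{|W(k)|}.
\label{w}
\end{equation}
These functions are real and continuous, and they satisfy $Lw=\lambda w$ and
(\ref{bc}). By (\ref{psi}) they are explicit in terms of $P_\nu^{ik}$. We equip
$\Sigma:=\{\lambda_j\}_j\,\cup\,]\frac94,\infty[$ with the measure $\mu$ given by
\[
\int_\Sigma\beta\,d\mu:=\sum_j\beta(\lambda_j)+\int_{3/2}^\infty\beta(m^2)\,dm .
\]

\begin{Proposition}\label{spec}
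The map
\[
Sg(\lambda):=\int_0^{\rho_0}g(\rho)\,w(\rho;\lambda)\sinh^2\rho\,d\rho,
\]
defined for continuous $g$ with compact support in $]0,\rho_0[$, extends to a
unitary map from $H$ onto $L^2(\mu)$. It transforms $L_c$ into the
multiplication by $\lambda$. If $\beta\in L^2(\mu)$ has bounded support, then
\begin{equation}
S^{-1}\beta(\rho)=\int_\Sigma\beta(\lambda)\,w(\rho;\lambda)\,d\mu(\lambda).
\label{inv}
\end{equation}
\end{Proposition}

{\it Proof.} We use Stone's formula in the following form
(\cite[Chapter 3]{Te}). If $\langle(L_c-\lambda)^{-1}g,g\rangle$ extends
continuously from $\Im\lambda>0$ to an open real interval, then on this interval
the spectral measure $\mu_g(I):=\|\mathbf 1_I(L_c)g\|^2_H$ has as density
$\pi^{-1}$ times the imaginary part of the boundary value.

Take $g$ continuous with compact support, and let $v$ be its Liouville
transform. For $\lambda=\frac94+k^2$ with $\Im\lambda>0$ and $\Im k>0$,
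variation of constants gives
\begin{gather*}
\langle(L_c-\lambda)^{-1}g,g\rangle=\iint G(y,y')\,v(y')\overline{v(y)}\,dy\,dy',\\
G(y,y'):=\frac{\psi(\min(y,y'),k)\,f(\max(y,y'),k)}{W(k)} .
\end{gather*}
By Lemma \ref{eig}, this extends continuously to all real $\lambda$ other than
$\frac94$ and the $\lambda_j$. The symmetric kernel $G$ is real for
$\lambda<\frac94$. For $\lambda=m^2>\frac94$, (\ref{psi}) gives
$\Im G=k\,\psi(y,k)\psi(y',k)/|W(k)|^2$. So, away from the excluded points,
$\mu_g$ vanishes below $\frac94$, and above $\frac94$ it is
\[
\frac{k}{\pi|W(k)|^2}\Big|\int v\,\psi\,dy\Big|^2d\lambda=|Sg(m^2)|^2\,dm .
\]
The spectral projection of a single point is the projection on the eigenspace.
Hence $\mu_g(\{\lambda_j\})=|Sg(\lambda_j)|^2$ and $\mu_g(\{\frac94\})=0$. We
have shown that for every Borel set $I\subset\RR$
\begin{equation}
\|\mathbf 1_I(L_c)g\|_H=\|\mathbf 1_I\,Sg\|_{L^2(\mu)} .\label{pars}
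\end{equation}

Taking $I=\RR$, we see that $S$ extends to an isometry, and (\ref{pars}) then
holds for all $g\in H$. It shows that $S\mathbf 1_I(L_c)g$ vanishes outside $I$
and that $S\mathbf 1_{\RR\setminus I}(L_c)g$ vanishes on $I$. Therefore
$S\mathbf 1_I(L_c)=\mathbf 1_IS$. If $\beta$ is orthogonal to the range of $S$,
it is thus orthogonal to every $\mathbf 1_ISg$, so $\beta\,\overline{Sg}=0$
$\mu$-a.e. By the continuity of $w$, each point of $\Sigma$ has a neighbourhood
on which some $Sg$ has no zero. Hence $\beta=0$. So $S$ is unitary and
diagonalizes $L_c$.

Finally, (\ref{psi}) and $m\,dm=k\,dk$ give
$|w(\rho;m^2)|^2dm\leq\frac2\pi(\sinh\rho)^{-3}|f(y,k)|^2dk$. Thus
$w(\rho;\cdot)$ is square integrable on bounded sets, locally uniformly in
$\rho$, and Fubini's theorem yields (\ref{inv}) for $S^{-1}=S^*$.
\fin

Since $q$ is the form of $L_c$, a function $g\in H$ belongs to $H_1$ if and only
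if $|\lambda|^{1/2}Sg\in L^2(\mu)$, and then
\begin{equation}
q(g)=\int_\Sigma\lambda|Sg|^2d\mu,\qquad
\|g\|_{H_1}^2\simeq\int_\Sigma(1+|\lambda|)|Sg|^2d\mu .\label{norm}
\end{equation}

We add a comment on the normalization. The $w(\cdot\,;\lambda_j)$ are those of
\cite{B}. There $w(\cdot\,;m^2)$ is written with Legendre functions of both
kinds. By the Wronskian relation \cite[14.2.8]{DLMF}, the expression printed in
the arXiv version equals ours multiplied by $\sqrt{2/\pi}\,|\Gamma(1-ik)|$. This
factor must be removed for Parseval's identity to hold with the measure $dm$.

\section{Uniform Estimates for the Modes in the Steady State Universe}

We fix an initial time $\tau_*\in\RR$. To a solution $a$ of (\ref{ode}) we
attach
\[
N(\tau):=|a'(\tau)|^2+\left(1+|\xi|^2+|\lambda|\right)|a(\tau)|^2 .
\]

\begin{Lemma}\label{modes}
The following estimates hold with constants independent of $a$, of
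$\xi\in\RR^3$ and of $\lambda$.
\begin{enumerate}
\item[(i)] For $\lambda\in\Sigma$ and $T>0$, we have
$\sup_{|\tau|\leq T}N(\tau)\leq C_TN(\tau_*)$.
\item[(ii)] For $\lambda\geq\frac94$ and $\tau\geq\tau_*$, we have
\[
N(\tau)\leq Ce^{-2\tau}N(\tau_*),\qquad
|a'(\tau)+\tfrac32a(\tau)|^2\leq Ce^{-3\tau}N(\tau_*).
\]
\item[(iii)] For $\lambda=0$ and $\tau\geq\tau_*$, we have
$|a'(\tau)|^2\leq Ce^{-2\tau}N(\tau_*)$.
\end{enumerate}
\end{Lemma}

{\it Proof.} For $s\in\RR$, the function $\zeta:=e^{s\tau}a$ solves
\[
\zeta''+(3-2s)\zeta'+\Omega_s\zeta=0,\qquad
\Omega_s:=e^{-2\tau}|\xi|^2+\lambda-3s+s^2 .
\]
Hence $E_s:=|\zeta'|^2+\Omega_s|\zeta|^2$ satisfies
\begin{equation}
E_s'=-2(3-2s)|\zeta'|^2-2e^{-2\tau}|\xi|^2|\zeta|^2 .\label{id}
\end{equation}
Clearly $E_s(\tau_*)\leq CN(\tau_*)$ for each fixed $s$. It remains to choose $s$.

(i) Take $s<0$ such that $\lambda-3s+s^2\geq1$ on $\Sigma$. Then $E_s\simeq N$ on
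bounded time intervals, uniformly in $(\xi,\lambda)$, and
$|E_s'|\leq2(3-2s)E_s$. Gronwall's lemma gives the result.

(ii) For $s=\frac32$ we have $\Omega_s\geq0$ and $E_s'\leq0$. So
$|\zeta'(\tau)|^2\leq E_s(\tau_*)$, which is the second estimate. For $s=1$ we
have $\Omega_1\geq\lambda-2\geq\lambda/9$ and $E_1'\leq0$. So
$|a'|^2+(1+\lambda)|a|^2\leq Ce^{-2\tau}N(\tau_*)$. Moreover (\ref{id}) gives
\[
\left(E_1/\Omega_1\right)'=-2(\lambda-2)|\zeta'|^2/\Omega_1^2\leq0,
\]
which controls the remaining term of $N$:
\[
e^{2\tau}|\xi|^2|a(\tau)|^2\leq|\xi|^2\frac{E_1(\tau)}{\Omega_1(\tau)}
\leq|\xi|^2\frac{E_1(\tau_*)}{\Omega_1(\tau_*)}\leq e^{2\tau_*}E_1(\tau_*).
\]

(iii) For $s=\lambda=0$ we have $|a'|^2\leq E_0$ and $E_0'\leq-2E_0$.
\fin

\section{The Mixed Problem and the Kaluza-Klein Tower}

The energy spaces are
\[
X^0:=L^2(\RR^3_\xx;H),\qquad X^1:=H^1(\RR^3_\xx;H)\cap L^2(\RR^3_\xx;H_1).
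\]
For $c=\infty$, our $X^1$ is the space called $X^1_0$ in \cite{B}. Following
\cite{B}, a {\it finite energy solution} is a distributional solution
$u\in C^0(\RR_\tau;X^1)\cap C^1(\RR_\tau;X^0)$ of (\ref{eq}) that is also a
$D_c$-valued distribution of $(\tau,\xx)$. The last requirement gives a meaning
to (\ref{bc}). Write $u[\Theta]:=\int\Theta u\,d\tau\,d\xx$, and let
${}^t\square$ be the transpose of $\square$. Then the equation and the boundary
condition together say that
\begin{equation}
u[\Theta]\in D_c,\qquad L_cu[\Theta]=-u[{}^t\square\Theta],\qquad
\text{for all }\Theta\in C_0^\infty(\RR^4).\label{weak}
\end{equation}
The energies in the bulk and on the brane are
\[
\mathcal E(u,\tau):=\int_{\RR^3}\|\partial_\tau u\|_H^2
+e^{-2\tau}\|\nabla_\xx u\|_H^2+q(u)\,d\xx,
\]
\[
\mathcal E_\lambda(\varphi,\tau):=\int_{\RR^3}|\partial_\tau\varphi|^2
+e^{-2\tau}|\nabla_\xx\varphi|^2+\lambda|\varphi|^2\,d\xx,
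\]
and we shall also use
\[
\mathcal N_\lambda(\varphi,\tau):=\int_{\RR^3}|\partial_\tau\varphi|^2
+|\nabla_\xx\varphi|^2+(1+|\lambda|)|\varphi|^2\,d\xx .
\]
Convergence in $C^0(\RR_\tau;X^j)$ means uniform convergence on bounded
intervals. We can now state the main result.

\begin{Theorem}\label{tower}
Let $M\geq0$, $\alpha\in]-1,0[$ and $c\in\RR\cup\{\infty\}$. For $u_0\in X^1$ and
$u_1\in X^0$ there is a unique finite energy solution $u$ with $u(\tau_*)=u_0$
and $\partial_\tau u(\tau_*)=u_1$. Suitable representatives of its modes
$\varphi_\lambda(\tau,\xx):=[Su(\tau,\xx,\cdot)](\lambda)$ have the following
properties.

{\rm(a)} For every $\lambda=\lambda_j$ and almost every $\lambda=m^2$,
\[
\varphi_\lambda\in C^0(\RR_\tau;H^1(\RR^3))\cap C^1(\RR_\tau;L^2(\RR^3)),\qquad
(\square+\lambda)\varphi_\lambda=0,
\]
and $\varphi_\lambda\,w(\cdot\,;\lambda)$ solves (\ref{eq}) and (\ref{bc}). For
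every $T>0$,
\begin{equation}
\int_\Sigma\,\sup_{|\tau|\leq T}\mathcal N_\lambda(\varphi_\lambda,\tau)\,d\mu
\leq C_T\left(\|u_0\|_{X^1}^2+\|u_1\|_{X^0}^2\right).\label{reg}
\end{equation}

{\rm(b)} We have
\begin{align*}
u&=\sum_j\varphi_{\lambda_j}w(\cdot\,;\lambda_j)
+\lim_{R\to\infty}\int_{3/2}^R\varphi_{m^2}\,w(\cdot\,;m^2)\,dm
&&\text{in }C^0(\RR_\tau;X^1),\\
\partial_\tau u&=\sum_j\partial_\tau\varphi_{\lambda_j}w(\cdot\,;\lambda_j)
+\lim_{R\to\infty}\int_{3/2}^R\partial_\tau\varphi_{m^2}\,w(\cdot\,;m^2)\,dm
&&\text{in }C^0(\RR_\tau;X^0).
\end{align*}

{\rm(c)} With constants independent of $u$ and $\tau$,
\[
\int_\Sigma\mathcal N_\lambda(\varphi_\lambda,\tau)\,d\mu
\simeq\|u(\tau)\|_{X^1}^2+\|\partial_\tau u(\tau)\|_{X^0}^2 .
\]
The energy is non-increasing, and it splits as
\[
\mathcal E(u,\tau)=\sum_j\mathcal E_{\lambda_j}(\varphi_{\lambda_j},\tau)
+\int_{3/2}^\infty\mathcal E_{m^2}(\varphi_{m^2},\tau)\,dm .
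\]
\end{Theorem}

{\it Proof of Theorem \ref{tower}.} Let $\mathcal F$ be the unitary Fourier
transform in $\xx$. Then $\mathcal S:=\mathcal F\otimes S$ is unitary from $X^0$
onto $L^2(\RR^3\times\Sigma,d\xi\,d\mu)$. By (\ref{norm}) it maps $X^1$
isomorphically onto the $L^2$ space with weight $1+|\xi|^2+|\lambda|$. So for
$u\in C^0(\RR;X^1)\cap C^1(\RR;X^0)$ and $a:=\mathcal Su$ we have
\begin{equation}
\|u(\tau)\|_{X^1}^2+\|\partial_\tau u(\tau)\|_{X^0}^2\simeq\iint N(\tau)\,d\xi\,d\mu,
\qquad\mathcal E(u,\tau)=\iint E_0(\tau)\,d\xi\,d\mu .\label{iso}
\end{equation}

We first translate (\ref{weak}) for such a function $u$. By Proposition
\ref{spec}, it says that $\lambda\,Su[\Theta]=-Su[{}^t\square\Theta]$
$\mu$-a.e. (this identity already implies $u[\Theta]\in D_c$). Equivalently,
$(\square+\lambda)\mathbf 1_{\lambda\leq R}Su=0$ for every $R$. The left side is
a distribution of $\tau$ with values in $H^{-1}(\RR^3;L^2(\mu))$, so we may
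apply $\mathcal F$. Thus $u$ is a finite energy solution if and only if $a$
solves (\ref{ode}) in $\mathcal D'(\RR_\tau;L^2(K))$ for every bounded Borel set
$K\subset\RR^3\times\Sigma$. On $L^2(K)$, the multiplication by
$e^{-2\tau}|\xi|^2+\lambda$ is a bounded operator, norm continuous in $\tau$. So
(\ref{ode}) is an ordinary linear differential equation in this space, and its
solution is determined by its Cauchy data. This proves the uniqueness.

Now, for each $(\xi,\lambda)$, let $a(\cdot,\xi,\lambda)$ be the solution of the
scalar equation (\ref{ode}) with data
$(\mathcal Su_0,\mathcal Su_1)(\xi,\lambda)$ at $\tau_*$. It is measurable,
because the fundamental solutions are continuous in $(\xi,\lambda)$. By Lemma
\ref{modes}(i), the function $N_T:=\sup_{|\tau|\leq T}N(\tau)$ is integrable:
\begin{equation}
\iint N_T\,d\xi\,d\mu\leq C_T\left(\|u_0\|_{X^1}^2+\|u_1\|_{X^0}^2\right).
\label{dom}
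\end{equation}
We apply the dominated convergence theorem three times with this majorant.

Integrating in $(\xi,\lambda)$, we find that $u:=\mathcal S^{-1}a$ belongs to
$C^0(\RR;X^1)\cap C^1(\RR;X^0)$ and that $a$ solves (\ref{ode}) in each
$L^2(K)$. This proves the existence.

Next we integrate in $\xi$ alone. For $\mu$-almost every $\lambda$, in
particular for each atom $\lambda_j$, we have $\int N_T\,d\xi<\infty$ for all
integers $T$. For such $\lambda$, the function
$\varphi_\lambda:=\mathcal F^{-1}a(\cdot,\cdot,\lambda)$ belongs to
$C^0(\RR;H^1)\cap C^1(\RR;L^2)$, solves $(\square+\lambda)\varphi_\lambda=0$, and
satisfies $\mathcal N_\lambda(\varphi_\lambda,\tau)\leq\int N_T\,d\xi$ for
$|\tau|\leq T$. So (\ref{reg}) follows from (\ref{dom}). (The map
$\lambda\mapsto\varphi_\lambda$ is measurable into these separable spaces, since
it is measurable at each fixed $\tau$.) As $w(\cdot\,;\lambda)$ satisfies
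$Lw=\lambda w$ and (\ref{bc}), we obtain (a).

Finally, by (\ref{inv}) the two expansions in (b), truncated at $R$, are
$\mathcal S^{-1}(\mathbf 1_{\lambda\leq R^2}\,a)$ and
$\mathcal S^{-1}(\mathbf 1_{\lambda\leq R^2}\,a')$. For $|\tau|\leq T$, the
squared norms of the remainders in $X^1$ and $X^0$ are therefore at most
\[
C\iint_{\lambda>R^2}N_T\,d\xi\,d\mu\longrightarrow0,\qquad R\to\infty .
\]
This proves (b). Assertion (c) is (\ref{iso}) together with Plancherel's formula
in $\xx$, and $E_0'\leq0$ by (\ref{id}).
\fin

\section{Gravitational Waves}

The gravitational fluctuations correspond to $M=c=0$. We put
\[
\gamma:=\|1\|_H^{-1}=\sqrt{\frac{2}{\sinh\rho_0\cosh\rho_0-\rho_0}} .
\]

\begin{Lemma}\label{gap}
If $M=c=0$, the only eigenvalue of $L_c$ is $0$, and $w(\rho;0)=\gamma$.
\end{Lemma}

{\it Proof.} The constants belong to the kernel of $L_c$. A normalized
eigenfunction $g$ with eigenvalue $\lambda\neq0$ would be orthogonal to them.
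Since $g-g(\rho_0)$ vanishes at $\rho_0$, (\ref{form}) would then give
\[
\lambda=q(g)=q\big(g-g(\rho_0)\big)\geq\tfrac94\|g-g(\rho_0)\|_H^2\geq\tfrac94,
\]
contrary to Lemma \ref{eig}.
\fin

A solution of $\square\varphi=0$, regarded as a function on $\mathcal M$
independent of $\rho$, is called a {\it massless graviton}. The linear stability
of the brane takes the following quantitative form.

\begin{Theorem}\label{stab}
Let $M=c=0$, and let $u$ be the finite energy solution with data $u_0\in X^1$,
$u_1\in X^0$. Then
\[
\varphi(\tau,\xx):=\gamma^2\int_0^{\rho_0}u(\tau,\xx,\rho)\sinh^2\rho\,d\rho
\]
is a massless graviton in $C^0(\RR_\tau;H^1(\RR^3))\cap C^1(\RR_\tau;L^2(\RR^3))$.
Its Cauchy data at $\tau_*$ are $\gamma^2\int_0^{\rho_0}u_j\sinh^2\rho\,d\rho$,
$j=0,1$. There is a constant $C$, independent of the data, such that for
$\tau\geq\tau_*$
\begin{align*}
\|(u-\varphi)(\tau)\|_{X^1}+\|\partial_\tau u(\tau)\|_{X^0}
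&\leq Ce^{-\tau}\left(\|u_0\|_{X^1}+\|u_1\|_{X^0}\right),\\
\left\|\left(\partial_\tau+\tfrac32\right)(u-\varphi)(\tau)\right\|_{X^0}
&\leq Ce^{-\frac32\tau}\left(\|u_0\|_{X^1}+\|u_1\|_{X^0}\right).
\end{align*}
\end{Theorem}

{\it Proof of Theorem \ref{stab}.} By Lemma \ref{gap},
$\varphi=\varphi_0\,w(\cdot\,;0)$ is the only discrete term of the tower. So
Theorem \ref{tower}(a) gives its regularity and its equation. With
$a=\mathcal Su$ we have
\[
\mathcal S(u-\varphi)=\mathbf 1_{\lambda>9/4}\,a,\qquad
\mathcal S\varphi=\mathbf 1_{\lambda=0}\,a .
\]
We integrate Lemma \ref{modes}(ii) over $\RR^3\times]\frac94,\infty[$ and use
(\ref{iso}). This gives the second estimate, and the first one with
$\partial_\tau(u-\varphi)$ in place of $\partial_\tau u$. Lemma
\ref{modes}(iii), integrated in $\xi$, gives the same bound for
$\|\partial_\tau\varphi(\tau)\|_{X^0}$.
\fin

\begin{thebibliography}{99}

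\bibitem{B} A. Bachelot, {\it On the Klein-Gordon equation near a De Sitter
brane in an Anti-de Sitter bulk}, arXiv:1402.1071. Theorem numbers refer to the
version entitled {\it On the Klein-Gordon equation near a De Sitter Brane}.

\bibitem{Bnote} A. Bachelot, {\it Wave fluctuations near a de Sitter brane in an
anti-de Sitter universe}, C. R. Math. Acad. Sci. Paris 354 (2016), 19--25.

\bibitem{FK} A. Frolov, L. Kofman, {\it Gravitational waves from braneworld
inflation}, arXiv:hep-th/0209133.

\bibitem{GS} J. Garriga, M. Sasaki, {\it Brane-world creation and black holes},
Phys. Rev. D 62 (2000), 043523.

\bibitem{LMW} D. Langlois, R. Maartens, D. Wands, {\it Gravitational waves from
inflation on the brane}, Phys. Lett. B 489 (2000), 259--267.

\bibitem{NS} J. Nat\'ario, A. Sasane, {\it Decay of solutions to the
Klein-Gordon equation on some expanding cosmological spacetimes},
arXiv:1909.01292.

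\bibitem{DLMF} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical
Functions}, Cambridge University Press, 2010.

\bibitem{R} H. Ringstr\"om, {\it Linear systems of wave equations on
cosmological backgrounds with convergent asymptotics}, Ast\'erisque 420 (2020).

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975.

\bibitem{Te} G. Teschl, {\it Mathematical Methods in Quantum Mechanics},
American Mathematical Society, 2009.

\bibitem{Ti} E. C. Titchmarsh, {\it Eigenfunction Expansions Associated with
Second-Order Differential Equations, Part I}, 2nd ed., Clarendon Press, 1962.

\bibitem{Y} D. R. Yafaev, {\it Mathematical Scattering Theory: Analytic Theory},
American Mathematical Society, 2010.

\end{thebibliography}

\end{document}
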